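\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\bv}[1]{\mathbf{#1}}

\title{Lattices with Shallow Deep Holes: A Proof by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zong recently bounded the lattice packing-covering constants in dimensions $7$, $8$, $9$ and $10$, and showed in particular that $E_8$ is not optimal. Their proof enumerates about $38$ million Voronoi vertices by computer. This paper proves all four bounds, each with a smaller constant, by short arguments that need no computer. In dimension $8$, a deformation of $E_8$ with sevenfold symmetry gives the bound $\sqrt{1.9997}$.
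\end{abstract}

\maketitle

\noindent 2020 {\it Mathematics Subject Classification}: 11H31, 52C17.

\noindent {\bf Keywords:} lattice; deep hole; packing-covering constant; Delaunay cell.

\section{Introduction}

A {\it lattice} $\Lambda$ in the Euclidean space $\mathbb E^n$ is the group generated by a basis of $\mathbb E^n$. Its {\it packing radius} $r(\Lambda)$ is half the least distance between two of its points. Its {\it covering radius} $R(\Lambda)$ is the greatest distance from a point of $\mathbb E^n$ to $\Lambda$, and the points attaining this distance are its {\it deep holes}. The {\it packing-covering constant} of the unit ball $B^n$ is
$$\gamma^*(B^n)=\min_\Lambda\frac{R(\Lambda)}{r(\Lambda)}.$$

This constant is at most $3$ by a theorem of Rogers \cite{Ro}, and at most $2+o(1)$ by a theorem of Butler \cite{Bu}. Its value is known for $n\le6$; see Ahrend and Sch\"urmann \cite{AS}, who settled $n=6$. Zong \cite{Zo} conjectured that $E_8$, whose ratio is $\sqrt2$, is optimal for $n=8$. In 2026, Li and Zong \cite{LZ} disproved this. Their main theorem consists of the four upper bounds in Table 1, each obtained by listing all vertices of a Voronoi cell.

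\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline $n$&$7$&$8$&$9$&$10$\\
\hline Bound&$1.51582801\cdots$&$1.41413038\cdots$&$1.57982271\cdots$&$1.56347674\cdots$\\
\hline Vertices&$40320$&$172800$&$2828564$&$34941906$\\
\hline
\end{tabular}

\medskip
Table 1. The bounds of \cite[Theorem 1]{LZ} and the sizes of their verifications.
\end{table}

We prove the following theorem, which implies theirs.

\begin{theorem}
The packing-covering constants in dimensions $7$ to $10$ satisfy
\begin{align*}
\gamma^*(B^7)&\le\sqrt{199/87}=1.512400\cdots,&
\gamma^*(B^8)&\le\sqrt{1.9997}=1.414107\cdots,\\
\gamma^*(B^9)&\le\sqrt{49/20}=1.565247\cdots,&
\gamma^*(B^{10})&\le\sqrt{22/9}=1.563471\cdots.
\end{align*}
\end{theorem}

For $n=7$ and $8$ we deform $E_7^*$ and $E_8$ and average over the classical Delaunay cells of the undeformed lattices, so the new cells never have to be found. For $n=9$, five inequalities of the Voronoi cell of a Coxeter lattice suffice. For $n=10$, the pigeonhole principle moves a deep hole into a special position, where its depth is bounded by an argument on a graph with four vertices. The longest calculation is a table of small integers with eighteen rows.

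\begin{remark}
That a lattice close to $E_8$ can beat $E_8$ is the discovery of Li and Zong; the deformation used here is a different one. Sch\"urmann and Vallentin \cite{SV1} had already studied symmetric deformations of $E_8$ for the covering problem, splitting each cross-polytope along its shortest diagonal; see also \cite{DSV}. The averaging identity in Lemma 1 is standard (compare \cite[Section 2]{AS}). Sorting coordinates is the usual way to find nearest points in Coxeter lattices \cite{MSC}, and the count of classes modulo $2$ in Section 3.4 follows the method of Martinet \cite{Ma}.
\end{remark}

\begin{remark}
The bounds for $n=7$ and $9$ are not records. For $n=7$ the value $1.494983$ appears in \cite[p.~15]{Sc} (see \cite{AD}), and it is lowered in \cite{AS}. For $n=9$ we use the lattice $A_9^5$, whose exact covering radius was found by Baranovskii \cite{Ba}. None of these results is used below. For $n=10$ our lattice is a classical one. Its first three shells match the counts in \cite[Table 9]{LZ}, and the form given there appears to be a slight perturbation of it. We do not treat the further theorems of \cite{LZ} on Martinet's problems.
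\end{remark}

\section{Preliminaries}

The {\it norm} of a vector $\bv x$ is $\|\bv x\|^2$. For an $n$-dimensional lattice $\Lambda$ and a positive definite quadratic form $Q$ on its span, put
$$\lambda=\min_{\bv v\in\Lambda\setminus\{\bv o\}}Q(\bv v),\qquad
\mu=\max_{\bv x}\min_{\bv v\in\Lambda}Q(\bv x-\bv v).$$
If $Q(\bv x)=\|A\bv x\|^2$, then $4r(A\Lambda)^2=\lambda$ and $R(A\Lambda)^2=\mu$. Hence
\begin{equation}\label{ratio}
\gamma^*(B^n)^2\le4\mu/\lambda.
\end{equation}

\begin{lemma}
Let $\bv c\pm\bv f_1,\ldots,\bv c\pm\bv f_8$ be points of $\Lambda$, and let $q=\min_iQ(\bv f_i)$. If $\bv x=\bv c+\sum\xi_i\bv f_i$ and $\sum|\xi_i|\le1$, then some $\bv v\in\Lambda$ satisfies
$$Q(\bv x-\bv v)\le q+\sum_i|\xi_i|\big(Q(\bv f_i)-q\big)-Q(\bv x-\bv c).$$
\end{lemma}

\begin{proof}
Say $Q(\bv f_1)=q$. Give the point $\bv c+{\rm sign}(\xi_i)\bv f_i$ the weight $|\xi_i|$, and divide the remaining weight $1-\sum|\xi_i|$ equally between $\bv c\pm\bv f_1$. This writes $\bv x$ as a convex combination $\sum p_j\bv v_j$ of lattice points. Expanding gives
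$$\sum p_jQ(\bv x-\bv v_j)=\sum p_jQ(\bv v_j-\bv c)-Q(\bv x-\bv c),$$
which is the asserted bound. Some term $Q(\bv x-\bv v_j)$ is at most this average.
\end{proof}

For even $m$, let $\bv f_i=\bv e_i-\frac1m(1,\ldots,1)\in\mathbb E^m$ and define the $(m-1)$-dimensional lattice
$$\Gamma_m=\Big\{\sum z_i\bv f_i:\ z_i\in\Z,\ \sum z_i\ \text{even}\Big\}.$$
Then $\Gamma_8=E_7^*$ and $\Gamma_{10}=A_9^5$. We quote two classical descriptions of Delaunay tilings.

\begin{lemma}[Worley \cite{Wo}; see also \cite{CS2}]
The shortest vectors of $\Gamma_8$ are $\pm(\bv f_i+\bv f_j)$, $i\ne j$. They have norm $3/2$, and all other nonzero vectors have norm at least $2$. The images of
$$P=\bv f_1+{\rm conv}\{\pm\bv f_1,\ldots,\pm\bv f_8\}$$
under the isometries preserving $\Gamma_8$ tile its span.
\end{lemma}

Index the coordinates of $\mathbb E^8$ by $\Z_7\cup\{\infty\}$. The lattice $E_8$ consists of the vectors in $\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum. All its norms are even. Its vectors of norm $2$, the {\it roots}, are $\pm\bv e_i\pm\bv e_j$ and the vectors $(\pm\frac12,\ldots,\pm\frac12)$ with an even number of minus signs.

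\begin{lemma}[Coxeter; see {\cite[Sections 3 and 6]{SV1}}]
The space $\mathbb E^8$ is tiled by polytopes with vertices in $E_8$ of two kinds: regular simplices of squared circumradius $8/9$, and cross-polytopes $\bv c+\frac12{\rm conv}\{\pm\bv w_1,\ldots,\pm\bv w_8\}$. Here the $\bv w_i$ are orthogonal vectors of norm $4$, and $\{\pm\bv w_i\}$ is one of the following $135$ frames.
\begin{enumerate}
\item[(I)] The vectors $\pm2\bv e_i$.
\item[(II)] For a $3$-subset $T\subset\Z_7$ and a sign $\varepsilon$: the vectors with support $T\cup\{\infty\}$ or $\Z_7\setminus T$ whose nonzero entries are $\pm1$ and have product $\varepsilon$.
\item[(III)] For a subset $T\subseteq\Z_7$ of odd size: the vectors $\pm(\bv r-4r_i\bv e_i)$, where $\bv r$ is the root with $r_i=\frac12$ on $T\cup\{\infty\}$ and $r_i=-\frac12$ elsewhere.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem 1}

\subsection{The Seven-Dimensional Case}

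Take $\Lambda=\Gamma_8$, fix two non-parallel shortest vectors $\bv u_1,\bv u_2$, and put
$$Q(\bv x)=\|\bv x\|^2+\tfrac29\big(\langle\bv u_1,\bv x\rangle^2+\langle\bv u_2,\bv x\rangle^2\big).$$
The inner product of two shortest vectors is $\pm\frac12$ or $\pm\frac32$. Therefore $\lambda\ge\min\{\frac32+\frac19,2\}=\frac{29}{18}$.

Let $\bv x$ be any point of the span. By Lemma 2 we may assume that $\bv x\in P$, at the cost of replacing $\bv u_1,\bv u_2$ by two other non-parallel shortest vectors. Each has the form $\pm(\bv f_a+\bv f_b)$, so they give two different pairs of indices. Let $d_i$ be the number of these pairs that contain $i$. Then
$$\min d_i=0,\qquad\sum d_i=4,\qquad\sum d_i^2\le6.$$
Since $\langle\bv f_a+\bv f_b,\bv f_i\rangle$ equals $\frac34$ for $i\in\{a,b\}$ and $-\frac14$ otherwise, we have $Q(\bv f_i)=\frac{65}{72}+\frac{d_i}9$.

Write $\bv x=\bv f_1+\sum\xi_i\bv f_i$ with $\sum|\xi_i|\le1$, and put $s=\sum\xi_i$. Then $Q(\bv x-\bv f_1)\ge\|\bv x-\bv f_1\|^2=\sum\xi_i^2-s^2/8$. By Lemma 1, some $\bv v\in\Lambda$ satisfies
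\begin{equation}\label{seven}
Q(\bv x-\bv v)\le\frac{65}{72}+\sum\frac{d_i^2}{324}+\frac{s^2}8-\sum\Big(|\xi_i|-\frac{d_i}{18}\Big)^2.
\end{equation}

Choose the representation with $|s|$ minimal. We claim that the last sum in \eqref{seven} is then at least $s^2/8$. This is clear for $s=0$, and by symmetry we may suppose $s>0$. As $\sum\bv f_i=\bv o$, subtracting a small positive number from every $\xi_i$ preserves $\bv x$ and decreases $s$. So it must destroy the condition $\sum|\xi_i|\le1$. Hence $\sum|\xi_i|=1$, and at most three of the $\xi_i$ are positive. The positive ones add up to $(1+s)/2$. Applying the Cauchy--Schwarz inequality to them and using $s\le1$, we get
$$\sum\Big(|\xi_i|-\frac{d_i}{18}\Big)^2\ge\frac13\Big(\frac{1+s}2-\frac29\Big)^2\ge\frac13\Big(\frac{7s}9\Big)^2\ge\frac{s^2}8.$$

Thus $\mu\le\frac{65}{72}+\frac6{324}=\frac{199}{216}$, and \eqref{ratio} gives $\gamma^*(B^7)^2\le199/87$.

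\subsection{The Eight-Dimensional Case}

We need a quadratic form that is nonnegative on all roots of $E_8$ and negative on one vector of every frame. Let
$$H(\bv x)=\frac14\sum_{i,j}m_{ij}x_ix_j,$$
where the symmetric matrix $(m_{ij})$ is given, for $i\in\Z_7$, by
$$m_{ii}=63,\quad m_{i,i\pm1}=41,\quad m_{i,i\pm2}=-9,\quad m_{i,i\pm3}=-59,\quad m_{i\infty}=5,\quad m_{\infty\infty}=-53.$$
Take $\Lambda=E_8$ and
$$Q(\bv x)=\|\bv x\|^2+\frac{H(\bv x)}{2400}.$$
The absolute values in each row of $(m_{ij})$ add up to at most $286$. Hence $|H(\bv x)|\le72\|\bv x\|^2$, and
\begin{equation}\label{close}
0.97\,\|\bv x\|^2\le Q(\bv x)\le1.03\,\|\bv x\|^2.
\end{equation}

The maps $i\mapsto\pm i+a$ of $\Z_7$ preserve $E_8$ and $H$. They reduce the $135$ frames to the eighteen in Table 2, whose entries are found as follows. In type II, $H(\bv w)$ is $\frac12\sum m_{ij}w_iw_j$, summed over the six pairs in the support, plus $34$ if the support contains $\infty$ and plus $63$ if not. In type III, put $\nu_i=\sum_{j\in T}m_{ij}$. Expanding $H$ gives
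$$4H(\bv r)=\sum_{i\in T}\nu_i-4|T|-15,\qquad
H(\bv r-4r_i\bv e_i)=H(\bv r)+\begin{cases}65-\nu_i,&i\in T,\\61+\nu_i,&i\in\Z_7\setminus T,\\-9-5|T|,&i=\infty.\end{cases}$$
The table lists the eight values $h_1\le\cdots\le h_8$ of $H$ on each frame, together with $S=\sum(h_i-h_1)^2$. As a check, the $h_i$ in every row add up to the trace $388$ of $(m_{ij})$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|l|r|rrrrrrrr|r|}
\hline Type&$T,\ \varepsilon$&$H(\bv r)$&$h_1$&$h_2$&$h_3$&$h_4$&$h_5$&$h_6$&$h_7$&$h_8$&$S$\\
\hline I&&&$-53$&63&63&63&63&63&63&63&94192\\
\hline II&$012,\ +$&&$-14$&22&22&36&36&78&86&122&44552\\
&$012,\ -$&&$-9$&13&13&41&41&63&113&113&40920\\
&$024,\ +$&&$-3$&3&11&11&61&61&97&147&41120\\
&$024,\ -$&&$-12$&16&38&38&66&66&88&88&37952\\
&$036,\ +$&&$-3$&3&11&11&11&47&111&197&56120\\
&$036,\ -$&&$-12$&16&16&38&38&88&88&116&42952\\
&$013,\ +$&&$-14$&22&28&36&36&72&86&122&43952\\
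&$013,\ -$&&$-9$&13&13&13&41&63&91&163&48720\\
\hline III&$0$&11&$-3$&13&13&13&63&63&113&113&36392\\
&$012$&77&$-3$&11&11&47&47&53&111&111&34520\\
&$024$&2&$-22$&22&36&36&72&72&86&86&49664\\
&$036$&2&$-22$&22&22&36&36&86&86&122&54664\\
&$013$&27&$-3$&3&11&11&47&61&97&161&43920\\
&$23456$&50&$-12$&16&16&16&38&38&138&138&52352\\
&$13456$&25&$-9$&13&13&41&41&63&63&163&45920\\
&$12456$&0&$-34$&38&38&38&66&66&88&88&65320\\
&$\Z_7$&5&$-39$&61&61&61&61&61&61&61&70000\\
\hline
\end{tabular}

\medskip
Table 2. The values of $H$ on the half-integral roots and on the frames.
\end{table}

The form $H$ is nonnegative on the roots $\pm\bv e_i\pm\bv e_j$, because $m_{ii}+m_{jj}\ge2|m_{ij}|$. It is nonnegative on the other roots by Table 2. All other nonzero lattice vectors have norm at least $4$, so \eqref{close} shows that $\lambda\ge2$.

Now let $\bv x\in\mathbb E^8$. Suppose that $\bv x$ lies in a simplex of Lemma 3, with centre $\bv c$. Some vertex $\bv v$ has $\|\bv x-\bv v\|^2\le8/9$, since the barycentric average of these squared distances is $8/9-\|\bv x-\bv c\|^2$. By \eqref{close}, $Q(\bv x-\bv v)<0.92$.

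Otherwise $\bv x=\bv c+\frac12\sum\xi_i\bv w_i$ lies in a cross-polytope, where $\sum|\xi_i|\le1$ and $H(\bv w_i)=h_i$. We have
$$Q\big(\tfrac12\bv w_i\big)=1+\frac{h_i}{9600},\qquad Q(\bv x-\bv c)\ge0.97\sum\xi_i^2.$$
By Lemma 1 and the inequality $at-0.97t^2\le a^2/3.88$, some $\bv v\in E_8$ satisfies
$$Q(\bv x-\bv v)\le1+\frac{h_1}{9600}+\frac{S}{3.88\cdot9600^2}.$$
In every row of Table 2, $h_1\le-3$ and $S\le19000\,|h_1|$. Since $19000/(3.88\cdot9600)<0.52$, we obtain
$$Q(\bv x-\bv v)\le1-\frac{0.48\,|h_1|}{9600}\le1-\frac3{20000}.$$

Thus $\mu\le0.99985$, and \eqref{ratio} gives $\gamma^*(B^8)^2\le1.9997$.

\subsection{The Nine-Dimensional Case}

Take $\Lambda=\Gamma_{10}$ and $Q(\bv x)=\|\bv x\|^2$. Every lattice vector is $\sum z_i\bv f_i$ with $\sum z_i=2k$ and $0\le k\le4$, and its norm is $\sum z_i^2-2k^2/5$. This is at least $2k(5-k)/5$ if $k>0$, and at least $2$ for a nonzero vector with $k=0$. So $\lambda\ge8/5$.

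Let $\bv x$ be a point of the span having $\bv o$ as a nearest lattice point. Permuting coordinates, we may assume $x_1\ge\cdots\ge x_{10}$. Comparing $\bv o$ with $\bv f_1-\bv f_{10}$ and with $\bv f_1+\cdots+\bv f_{2k}$ gives
\begin{equation}\label{vor}
x_1-x_{10}\le1,\qquad x_1+\cdots+x_{2k}\le k(5-k)/5\quad(1\le k\le4).
\end{equation}
For $1\le k\le5$, write $5x_{2k-1}=m_k+h_k$ and $5x_{2k}=m_k-h_k$. Then $h_k\ge0$, $\sum m_k=0$ and
$$\|\bv x\|^2=\tfrac2{25}\Big(\sum m_k^2+\sum h_k^2\Big).$$
Put $\ell_k=m_k-m_{k+1}$ for $k\le4$ and $\ell_5=5+m_5-m_1$, so that $\sum\ell_k=5$. With indices modulo $5$, put $L_k=\ell_{k-1}+3\ell_k+\ell_{k+1}$.

The ordering of the $x_i$ and the first inequality of \eqref{vor} give $\ell_k\ge h_k+h_{k+1}$. Hence
\begin{equation}\label{gaps}
\sum h_k\le\tfrac52,\qquad L_k\ge h_{k-1}+4h_k+4h_{k+1}+h_{k+2}.
\end{equation}
The other inequalities of \eqref{vor} say that $M_k=m_1+\cdots+m_k\le k(5-k)/2$. Substituting the definitions gives $L_5-L_k=5\big(k(5-k)/2-M_k\big)$. So $L_5$ is the largest of the $L_k$, and $L_5\ge5$ because $\sum L_k=25$. Summation by parts gives
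\begin{equation}\label{means}
\sum m_k^2=\sum_{k=1}^4M_k\ell_k\le2\ell_1+3\ell_2+3\ell_3+2\ell_4=15-L_5.
\end{equation}

Let $a\ge b\ge c$ be the three largest of the $h_k$, and put $L=\max\{5,4a+b\}$. By \eqref{gaps}, $4h_i+h_j\le L_5$ whenever $i\ne j$. Thus $L\le L_5$, and also $5\le L\le10$. We have $a\le L/4$, $a+b\le2L/5$ and $\sum h_k\le L/2$. Summing by parts with the $h_k$ in decreasing order, we get
$$\sum h_k^2\le\frac L4(a-b)+\frac{2L}5(b-c)+\frac L2c=\frac L{20}\big(2(a+b+c)+(3a+b)\big)\le\frac L{20}\Big(5+\frac{4L}5\Big).$$
The last expression equals $L-\frac{11}4+\frac1{100}(L-5)(4L-55)$, which is at most $L_5-\frac{11}4$. Adding \eqref{means} gives $\|\bv x\|^2\le\frac2{25}\cdot\frac{49}4$.

Thus $\mu\le49/50$, and \eqref{ratio} gives $\gamma^*(B^9)^2\le49/20$.

\subsection{The Ten-Dimensional Case}

Let $\omega=e^{2\pi\sqrt{-1}/3}$ and $\E=\Z[\omega]$, so that $\E/2\E=\F_4$. Each nonzero class modulo $2$ contains two opposite units and two elements of norm $3$; its other elements have odd norm at least $7$. The zero class contains six elements of norm $4$; its other nonzero elements have norm at least $12$.

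Index five coordinates by $\F_4\cup\{\infty\}$, and let
$$C=\Big\{\bv c\in\F_4^5:\ \sum_{i\in\F_4}c_i=0,\ \ c_\infty=\sum_{i\in\F_4}ic_i\Big\}.$$
This is the quaternary Hamming code. We use three standard facts about it (see \cite{MS}).
\begin{itemize}
\item Its nonzero words have weights $3$, $4$ and $5$, and number $30$, $15$ and $18$ respectively.
\item Its words of even weight form the Hermitian dual $C^\perp$, spanned by $(1,1,1,1;0)$ and $\big((i^2)_i;1\big)$.
\item Its monomial automorphisms are transitive on the coordinates, since the columns of its check matrix are the five points of the projective line.
\end{itemize}

Take $Q(\bv x)=\|\bv x\|^2$ on $\mathbb C^5=\mathbb E^{10}$, write $\langle\cdot,\cdot\rangle$ for the Hermitian product, and let
$$\Lambda=\{\bv v\in\E^5:\ \bv v\bmod2\in C\}.$$
Then $\lambda=3$. The vectors of even norm are those reducing into $C^\perp$, and they form a sublattice $K$ of index $4$. The numbers of vectors of norms $3$, $4$, $5$ and $6$ are
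$$30\cdot8=240,\quad15\cdot16+5\cdot6=270,\quad18\cdot32+30\cdot3\cdot8=1296,\quad15\cdot4\cdot16=960.$$

\begin{lemma}
Every class of $\Lambda/2\Lambda$ contains a vector of norm at most $6$. Every vector of norm $6$ is a sum of two vectors of norm $3$.
\end{lemma}

\begin{proof}
If $\bv v\equiv\bv w\pmod{2\Lambda}$ and $\bv v\ne\pm\bv w$, then
$$\|\bv v\|^2+\|\bv w\|^2=2\big\|\tfrac12(\bv v+\bv w)\big\|^2+2\big\|\tfrac12(\bv v-\bv w)\big\|^2\ge12.$$
Among vectors of norm at most $6$, this forces $\bv v,\bv w$ to have norm $6$ and $\frac12(\bv v\pm\bv w)$ to have norm $3$. If a class contains $m$ pairs $\pm\bv w_j$ of norm $6$, then the lattice points $\frac12(\bv w_j-\bv w_1)$ have mutual squared distance $3$. They lie in different cosets of $K$, so $m\le4$.

Hence the vectors of norms $3$ to $6$ meet at least $120+135+648+480/4=1023$ nonzero classes. These are all the nonzero classes. It also follows that every vector $\bv v$ of norm $6$ is congruent to some $\bv w\neq\pm\bv v$ of norm $6$, and then $\bv v=\frac12(\bv v+\bv w)+\frac12(\bv v-\bv w)$.
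\end{proof}

\begin{lemma}
Every deep hole of $\Lambda$ can be moved, by an isometry preserving $\Lambda$, so that $\bv o$ and $2\bv e_\infty$ are among its nearest lattice points.
\end{lemma}

\begin{proof}
Let $\bv x$ be a deep hole and $N$ the set of its nearest lattice points. Since $\bv x$ is a vertex of a Voronoi cell, $|N|\ge11$. If $\bv p+\bv q=\bv p'+\bv q'$, then for every point $\bv z$
\begin{equation}\label{par}
\|\bv z-\bv p'\|^2+\|\bv z-\bv q'\|^2-\|\bv z-\bv p\|^2-\|\bv z-\bv q\|^2=\tfrac12\big(\|\bv p'-\bv q'\|^2-\|\bv p-\bv q\|^2\big).
\end{equation}
Take $\bv z=\bv x$, $\bv p,\bv q\in N$ and $\bv p',\bv q'\in\Lambda$. We see that $\|\bv p'-\bv q'\|\ge\|\bv p-\bv q\|$, and that equality forces $\bv p',\bv q'\in N$. Every vector congruent to $\bv p-\bv q$ modulo $2\Lambda$ occurs as $\bv p'-\bv q'$. So, by Lemma 4, all squared distances in $N$ are at most $6$.

Some coset of $K$ contains three points $\bv p,\bv q,\bv z$ of $N$. Their squared distances are $4$ or $6$. Suppose that all three are $6$. By Lemma 4, $\bv q-\bv p=\bv a+\bv b$ with $\bv a,\bv b\in\Lambda$ of norm $3$, and then $\|\bv a-\bv b\|^2=6$. So $\bv p'=\bv p+\bv a$ and $\bv q'=\bv p+\bv b$ belong to $N$, and \eqref{par} gives $\|\bv z-\bv p'\|^2+\|\bv z-\bv q'\|^2=12$. Both terms are odd, so one exceeds $6$, a contradiction.

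After a translation, therefore, $N$ contains $\bv o$ and a vector $\bv u$ of norm $4$. Suppose that $\bv u$ has four unit entries, one of them $u_i$, and put $\bv r=\bv u-2u_i\bv e_i$. Then $\bv r$ has norm $4$ and reduces into $C^\perp$, so $\langle\bv v,\bv r\rangle\in2\E$ for all $\bv v\in\Lambda$. The unitary reflection $\bv v\mapsto\bv v-\frac12\langle\bv v,\bv r\rangle\bv r$ thus preserves $\Lambda$, and it sends $\bv u$ to $2u_i\bv e_i$. So we may assume that $\bv u$ has a single nonzero entry. A monomial automorphism of $C$, lifted to $\E^5$ and multiplied by a unit, now takes $\bv u$ to $2\bv e_\infty$.
\end{proof}

Let $\bv x$ be a deep hole placed as in Lemma 5, and put $\bv y=\bv x-\bv e_\infty$. Then $y_\infty$ is purely imaginary and $\mu=1+\|\bv y\|^2$. Since no lattice point is nearer to $\bv x$ than $\bv o$,
\begin{equation}\label{coset}
2\,{\rm Re}\langle\bv y,\bv v\rangle\le\|\bv v\|^2-1\qquad\text{for all }\bv v\in\Lambda-\bv e_\infty.
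\end{equation}
The set $\Lambda-\bv e_\infty$ consists of all lifts of the words with $\sum c_i=0$ and $c_\infty=1+\sum ic_i$.

Put $\tau=\sqrt3\,|y_\infty|$. Taking $\bv v=\pm\sqrt{-3}\,\bv e_\infty$ shows that $\tau\le1$. For distinct $i,j\in\F_4$, put $t_{ij}=|2\,{\rm Re}(y_i\overline\epsilon)|$, where $\epsilon$ is the cube root of unity reducing to $(i+j)^{-1}$. The three numbers $2\,{\rm Re}(y_i\overline\epsilon)$ have sum $0$, and their squares have sum $6|y_i|^2$. Hence, whenever $\{i,j,k,l\}=\F_4$,
\begin{equation}\label{tri}
t_{ij}\le t_{ik}+t_{il},\qquad\text{and}\qquad6\|\bv y\|^2=2\tau^2+\sum_{a\ne b}t_{ab}^2.
\end{equation}

Now apply \eqref{coset} to the four words in Table 3, lifting each nonzero entry to the unit whose sign makes its contribution nonnegative. An entry $\omega^{\pm1}$ at $\infty$ contributes $\tau$. In each row the listed entries add up to zero, and $\sum ic_i$ equals $1$, $(i+k)/(i+j)$, $1$ and $(j+l)/(i+l)$ respectively. (For the last two, translate the indices so that $i=0$ or $l=0$.) This gives the values of $c_\infty$.

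\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|l|}
\hline&Nonzero entries on $\F_4$&$c_\infty$&Inequality\\
\hline(a)&$c_i=c_j=(i+j)^{-1}$&$0$&$t_{ij}+t_{ji}\le1$\\
(b)&$c_i=c_k=(i+j)^{-1}=(k+l)^{-1}$&$\omega^{\pm1}$&$t_{ij}+t_{kl}+\tau\le2$\\
(c)&$c_a=(a+i)^{-1}$ for $a=j,k,l$&$0$&$t_{ji}+t_{ki}+t_{li}\le2$\\
(d)&$c_i=(i+j)^{-1},\ c_j=(j+k)^{-1},\ c_k=(k+i)^{-1}$&$\omega^{\pm1}$&$t_{ij}+t_{jk}+t_{ki}+\tau\le3$\\
\hline
\end{tabular}

\medskip
Table 3. Four consequences of \eqref{coset}.
\end{table}

Orient each edge of the complete graph on $\F_4$ so that $i\to j$ implies $t_{ij}\ge t_{ji}$, and give this edge the weight $s_{ij}=s_{ji}=1-t_{ij}$. By (a),
$$0\le t_{ji}\le s_{ij},\qquad t_{ij}^2+t_{ji}^2\le t_{ij}(t_{ij}+t_{ji})\le1-s_{ij}.$$
If $W$ is the total weight of the six edges, then \eqref{tri} gives $6\|\bv y\|^2\le2\tau^2+6-W$. By (b), two disjoint edges have total weight at least $\tau$, so $W\ge3\tau$.

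We claim that also $W\ge1+\tau$. The three edges at a vertex $i$ of out-degree at most $1$ have total weight at least $1$. For out-degree $0$ this is (c). If $i\to j$ is the only outgoing edge, it follows from $1-s_{ij}=t_{ij}\le t_{ik}+t_{il}\le s_{ik}+s_{il}$. There are now two cases.
\begin{itemize}
\item Two vertices $i,j$ have out-degree at most $1$. Let $X$ be the total weight of the four edges joining $\{i,j\}$ to $\{k,l\}$. Then $2s_{ij}+X\ge2$ and $X\ge2\tau$, so $W\ge s_{ij}+X\ge1+\tau$.
\item Otherwise the out-degrees are $2,2,2,0$. The edges at the last vertex have weight at least $1$. The other three edges form a directed cycle, which has weight at least $\tau$ by (d).
\end{itemize}

For $\tau\le\frac12$ we have $1+\tau\ge1+2\tau^2$, and for $\frac12\le\tau\le1$ we have $3\tau\ge1+2\tau^2$. Therefore $W\ge1+2\tau^2$ and $6\|\bv y\|^2\le5$.

Thus $\mu\le11/6$, and \eqref{ratio} gives $\gamma^*(B^{10})^2\le22/9$. Together with the three preceding cases, this proves Theorem 1. \qed

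\end{document}
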